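\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\locus}{locus}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Cones of lines on conic-connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

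\begin{abstract}
Let $L$ be an ample line bundle on a complex-projective manifold $X$
that is covered by rational curves of degree one, called lines.
Assume that general pairs of points can be joined by curves of
degree two with rational components. We show that $|L|$ defines a
generically finite map if and only if the lines through a general
point $x$ sweep out a cone over a smooth base and no conic is
singular at $x$. For Fano manifolds with $\operatorname{Pic}(X)=\mathbb Z\cdot L$,
dimension $n\geq 5$ and index greater than $2n/3$, the cone condition
alone is necessary and sufficient.

More precisely, if the lines and conics through $x$ are in good
position, then a $2$-jet of $L$ at $x$ comes from a global section
exactly if it is linear along these lines. Every quadric that
contains their tangent directions thus produces a section of $L$. It
follows that the second fundamental form of a linearly normal
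manifold of this type is the complete system of such quadrics.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

Rational curves of minimal degree on a Fano manifold often resemble
lines in a projective space. One would like to turn this resemblance
into a map to projective space under which they become lines, and for
that one has to construct sections of a line bundle. The best-known
instance is that of contact manifolds. Kebekus \cite{Keb05} proved
that the contact lines through a general point are smooth, have
distinct tangents and do not meet again. The missing sections were
found only recently, in the solutions of the LeBrun--Salamon
conjecture \cite{OAI26, HLW26a, HLW26b}; see \cite{Fu26} for an
account. Their construction starts from the contact form.

We show that no contact form is needed to pass from curves to
sections. On conic-connected manifolds, properties of the kind
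established in \cite{Keb05} determine all sections of the
polarization.

\subsection{Setup and statement of the main result}

Let $X$ be a complex-projective manifold of dimension $n\geq 2$ and
$L$ an ample line bundle. A \emph{line}, respectively a \emph{conic},
is an irreducible rational curve of $L$-degree one, respectively two.
These curves may be singular, and $L$ is not assumed to have any
sections. We always suppose that $X$ is covered by lines.

We say that $X$ is \emph{connected by pairs of lines} if two general
points lie on a connected union of at most two lines. We call $X$
\emph{conic-connected} if two general points lie on such a union or
on a conic. For general $x \in X$, let $H_x$ be the space of all
lines through $x$, let $\locus(H_x)$ be their union with its reduced
structure, and let
$$
\CC_x \subset \P(T_X|_x)
$$
be the set of their tangent directions. Here $\P(V)$ denotes the
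space of one-dimensional subspaces of $V$.

If the restriction of $L$ to $\locus(H_x)$ is very ample, then it
embeds $\locus(H_x)$ as a projective cone over $\CC_x$ with vertex
$x$. If, in addition, $\CC_x$ is smooth, we say that $\locus(H_x)$ is
a \emph{cone over a smooth base}. The base may be disconnected.

\begin{thm}\label{thm:main}
  Assume that $X$ is conic-connected and let $x \in X$ be a general
  point. The following are equivalent.
  \begin{enumerate}
  \item[(a)] The linear system $|L|$ defines a generically finite
    rational map.
  \item[(b)] The variety $\locus(H_x)$ is a cone over a smooth base,
    and no conic is singular at $x$.
  \end{enumerate}
  If $X$ is connected by pairs of lines, the condition on conics can
  be omitted from {\rm (b)}.
\end{thm}

The implication from (a) to (b) is elementary. The converse comes
from a description of $H^0(X,L)$ that holds under a weaker
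hypothesis.

\begin{defn}\label{def:good}
  The curves through $x$ are \emph{in good position} if
  \begin{enumerate}
  \item every line $\ell$ through $x$ is smooth,
  \item every such line is standard, that is, $T_X|_\ell \cong \O(2)
    \oplus \O(1)^{\oplus p} \oplus \O^{\oplus q}$ for some $p,q \geq 0$,
  \item distinct lines through $x$ have distinct tangents at $x$,
  \item distinct lines through $x$ have no other common point, and
  \item either $X$ is connected by pairs of lines, or no conic is
    singular at $x$.
  \end{enumerate}
\end{defn}

For contact lines, (1)--(4) are in \cite{Keb05}. They do not refer to
the structure of $\locus(H_x)$ at its vertex, which the cone
condition of Theorem~\ref{thm:main} does take into account.

Call a jet $j \in \Jet^2(L)|_x$ \emph{linear along lines} if, for
every line $\ell$ through $x$, its restriction to $\ell$ is the
$2$-jet of a global section of $L|_\ell \cong \O_{\P^1}(1)$. The jets
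of global sections of $L$ clearly have this property.

\begin{thm}\label{thm:jets}
  Assume that $X$ is conic-connected and that the curves through a
  general point $x$ are in good position. Then taking $2$-jets at $x$
  gives an isomorphism
  $$
  H^0(X,L) \xrightarrow{\ \cong\ } \{ j \in \Jet^2(L)|_x \;|\; j
  \text{ is linear along lines} \}.
  $$
  In particular, every section of $L$ on $\locus(H_x)$ extends to $X$.
\end{thm}

We give three applications. Write $I_2(\CC_x) \subset \Sym^2
\Omega^1_X|_x$ for the space of quadratic forms that vanish on
$\CC_x$.

\subsubsection{Existence of sections}

Theorem~\ref{thm:jets} allows one to read off properties of $|L|$
from the projective geometry of $\CC_x$.

\begin{cor}\label{cor:quadrics}
  Under the assumptions of Theorem~\ref{thm:jets}, a choice of basis
  for $L|_x$ gives an exact sequence
  \begin{equation}\label{eq:exact}
    0 \to I_2(\CC_x) \to H^0(X,L) \to \Jet^1(L)|_x \to
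    H^1\bigl(\P(T_X|_x), \mathcal I_{\CC_x}(2)\bigr).
  \end{equation}
  Moreover, the following holds.
  \begin{enumerate}
  \item If $\CC_x$ lies on a quadric, then $H^0(X,L) \neq 0$.
  \item If $\CC_x$ is quadratically normal, then $|L|$ is generically
    finite and
    $$
    h^0(X,L) = n+1+\dim I_2(\CC_x).
    $$
  \item If $\CC_x$ is a scheme-theoretic intersection of quadrics,
    then $|L|$ is birational.
  \end{enumerate}
\end{cor}

\subsubsection{The second fundamental form}

If $X$ is embedded, the quadrics of its second fundamental form
vanish on the tangent directions of lines. This inclusion is a basic
tool in the work of Ionescu and Russo \cite{IR10, IR13}. For
linearly normal conic-connected manifolds it is an equality, whatever
the degrees of the equations of $X$ are.

\begin{cor}\label{cor:II}
  Let $X \subset \P^N$ be a non-degenerate, linearly normal,
  conic-connected manifold that is covered by lines. Then the second
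  fundamental form at a general point $x$ is the complete system
  $I_2(\CC_x)$, and $N-n = \dim I_2(\CC_x)$.
\end{cor}

\subsubsection{Fano manifolds of large index}

When the index is large, the hypotheses on conics and on
connectedness disappear.

\begin{cor}\label{cor:index}
  Let $X$ be a Fano manifold of dimension $n \geq 5$ with
  $\operatorname{Pic}(X) = \mathbb Z\cdot L$ and $-K_X = rL$, where $r >
  2n/3$. Let $x \in X$ be general. Then $|L|$ is generically finite if
  and only if $\locus(H_x)$ is a cone over a smooth base. The
  conclusions of Theorem~\ref{thm:jets} and
  Corollary~\ref{cor:quadrics} hold as soon as the lines through $x$
  satisfy {\rm (1)--(4)} of Definition~\ref{def:good}.
\end{cor}

These results are criteria. They fall short of showing that
$H^0(X,L) \neq 0$ for all Fano manifolds of large index, and their
hypotheses can fail. For example, a smooth sextic in $\P(1^n,2,3)$
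has index $n-1$ and $h^0(X,L)=n$, so that $|L|$ is not generically
finite; see \cite{HKi15} for the lines on such manifolds. Nor do we
obtain a new proof of the LeBrun--Salamon conjecture, since we do not
verify condition (5) for contact manifolds independently of their
classification.

\begin{question}
  Does Theorem~\ref{thm:jets} remain true if the lines through a
  general point are allowed to be tangent to each other?
\end{question}

\subsection{Outline of this paper}

Section~\ref{sec:facts} collects known facts. Given a jet that is
linear along lines, we construct a section of $L$ on a projective
variety that dominates $X$, and take its trace. If $X$ is connected
by pairs of lines, the construction is in
Section~\ref{sec:propagation}: a $2$-jet at $x$ determines $1$-jets
along $\locus(H_x)$, and these determine sections on all lines that
meet $\locus(H_x)$.

The central point is to show that the trace has the jet we started
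with. Two points that are close to each other can be joined by lines
whose intersection is far away, and nothing is known a priori about
the contribution of such chains. In Section~\ref{sec:short} we prove
that every chain can be deformed into a short one while its end
points stay fixed.

Section~\ref{sec:conics} treats the remaining case, where irreducible
conics are required. There we use an idea of \cite{OAI26, HLW26a}:
interpolation along conics has a pole at reducible curves, which
cancels against a tensor that vanishes on lines. In those papers the
tensor is built from the contact form; here it is an arbitrary jet
that is linear along lines. The proofs are completed in
Section~\ref{sec:proofs}. An elementary perturbation lemma is placed
in the appendix.

\section{Known facts}\label{sec:facts}

\subsection{Lines}\label{sec:lines}

Morphisms $\P^1 \to X$ of $L$-degree one, up to reparameterization,
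are represented by a projective scheme $H$, see \cite{FP97}. Let
$\pi: U \to H$ be the universal $\P^1$-bundle and $\iota: U \to X$
the evaluation. For $y \in X$, set
$$
H_y := \iota^{-1}(y), \qquad U_y := H_y \times_H U.
$$
The $\P^1$-bundle $\pi: U_y \to H_y$ has an evaluation $e_y : U_y \to
X$ and a tautological section $E_y$ that is contracted to $y$. We
refer to \cite[Chapt.~II]{Kol96} and \cite[Sect.~1]{Hwa01} for the
next two facts.

\begin{fact}\label{fact:free}
  There is a dense open subset of $X$ such that all lines and conics
  that meet it are free. Over this set, $\iota$ is smooth. If $f :
  \P^1 \to X$ is free and $f(o)=x$, then $\Hom(\P^1,X; o \mapsto x)$
  is smooth at $f$, with tangent space $H^0(\P^1, f^*T_X(-o))$.
\end{fact}

For a standard line $\ell$, let $P_\ell \subset T_X|_\ell$ be the sum
of the positive summands. The quotient $T_X|_\ell / P_\ell$ is
trivial.

\begin{fact}\label{fact:standard}
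  Let $x$ be general and assume that the lines through $x$ are
  smooth. The tangent morphism $\tau : H_x \to \P(T_X|_x)$ is
  immersive at $\ell$ if and only if $\ell$ is standard. In that
  case, the affine tangent space to the corresponding branch of
  $\CC_x$ is $P_\ell|_x$. At each point $z \in \ell \setminus \{x\}$,
  the map $e_x$ is then immersive, and the image of its differential
  is $P_\ell|_z$.
\end{fact}

Properties (1)--(4) of Definition~\ref{def:good} therefore imply that
$\tau$ is an embedding, that $e_x^{-1}(x) = E_x$, and that $e_x$ is
an injective immersion on $U_x \setminus E_x$.

\subsection{Jets}\label{sec:jets}

We write $j^k g$ for the $k$-jet of a local section $g$ of $L$. On
$\P^1$, a section of $\O(1)$ is determined by its $1$-jet at any one
point, and this jet can be prescribed freely. In other words,
$\Jet^1(\O_{\P^1}(1)) \cong \O^{\oplus 2}$.

If $\ell$ is a smooth standard line, restriction of jets gives a
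sequence
$$
0 \to N_\ell^\vee \otimes L \to \Jet^1(L)|_\ell \to \O^{\oplus 2} \to 0.
$$
Its first term is $\O^{\oplus p} \oplus \O(1)^{\oplus q}$, so the
sequence splits and
\begin{equation}\label{eq:splitting}
  \Jet^1(L)|_\ell \cong \O^{\oplus p+2} \oplus \O(1)^{\oplus q}.
\end{equation}
The summand $\O(1)^{\oplus q}$ equals $P_\ell^\perp \otimes L$, where
$P_\ell^\perp \subset \Omega^1_X|_\ell$ is the annihilator of
$P_\ell$.

\subsection{Chains of lines}

The relation between chains and secant varieties is due to Hwang and
Kebekus \cite{HK05}. We need a simple case. The secant variety
$\Sec(\CC_x)$ is understood to include the joins of distinct
components.

\begin{lem}\label{lem:secant}
  Assume that the lines through a general point $x$ satisfy {\rm
    (1)--(4)} and that $\Sec(\CC_x) = \P(T_X|_x)$. Then $X$ is
  connected by pairs of lines.
\end{lem}
\begin{proof}
  By Terracini's lemma, there are lines $\ell_1, \ell_2$ through $x$
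  with $P_{\ell_1}|_x + P_{\ell_2}|_x = T_X|_x$. Choose points $y_i
  \in \ell_i \setminus \{x\}$ and arbitrary tangent vectors to $X$ at
  these points. Extend the vectors to sections of $T_X|_{\ell_i}$.
  After adding sections of $P_{\ell_i}(-y_i)$, we may assume that the
  two extensions agree at $x$. By Fact~\ref{fact:free}, the space of
  chains with marked end points is smooth at the given chain, and we
  have just seen that its map to $X \times X$ is submersive there.
\end{proof}

\begin{fact}[{\cite[Thm.~2.5]{Hwa01}}]\label{fact:hwang}
  On a Fano manifold of dimension $n$ and Picard number one, a smooth
  variety of minimal rational tangents of dimension greater than
  $n/2-1$ at a general point $x$ spans $\P(T_X|_x)$.
\end{fact}

\begin{fact}[Zak's theorem on linear normality, \cite{Zak93}]\label{fact:zak}
  If $Y \subset \P^m$ is smooth, irreducible and non-degenerate, and
  $\Sec(Y) \neq \P^m$, then $3 \dim Y \leq 2(m-2)$.
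\end{fact}

\subsection{Traces}

\begin{lem}\label{lem:trace}
  Let $\mu: T \to X$ be a surjective morphism from an irreducible
  projective variety, $T^0 \subset T$ a dense open subset and $s \in
  H^0(T, \mu^*L)$. Fix local coordinates centered at $x \in X$ and a
  local section $g$ of $L$. Assume that for general $v \in \C^n$ we
  have
  \begin{equation}\label{eq:estimate}
    s(z) = g(tv) + O(|t|^3) \qquad \text{as } t \to 0,
  \end{equation}
  uniformly in $z \in T^0 \cap \mu^{-1}(tv)$. Then there is a section
  $\overline s \in H^0(X,L)$ whose $2$-jet at $x$ is that of $g$.
\end{lem}
\begin{proof}
  Let $T \to X' \to X$ be the Stein factorization and $d$ the degree
  of $X' \to X$. The section $s$ descends to $X'$. Since $X$ is
  normal, $\overline s := \frac1d \operatorname{Trace}(s)$ is a
  regular section of $L$. For $y$ in a dense open subset of $X$, the
  value $\overline s(y)$ is the mean of $d$ values of $s$ at points of
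  $T^0 \cap \mu^{-1}(y)$. If $v$ is general, this open set contains
  $tv$ for all small $t \neq 0$. Hence $\overline s - g$ vanishes to
  order three along a general coordinate line through $x$, and its
  $2$-jet is zero.
\end{proof}

\section{Propagation of jets along lines}\label{sec:propagation}

The following is in force in
Sections~\ref{sec:propagation}--\ref{sec:conics}.

\begin{assumption}\label{ass}
  The point $x$ is general and the curves through $x$ are in good
  position. We are given a local section $g$ of $L$ whose $2$-jet at
  $x$ is linear along lines.
\end{assumption}

\subsection{The first line}

\begin{prop}\label{prop:sigma}
  There is a unique section $\sigma \in H^0(U_x, e_x^*\Jet^1(L))$
  such that $\sigma - e_x^*(j^1g)$ vanishes to order two along $E_x$.
  The image of this difference in $e_x^*L$ vanishes to order three
  along $E_x$.
\end{prop}
\begin{proof}
  Fix a line $\ell$ through $x$, parameterized by $f : \P^1 \to X$
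  with $f(o)=x$, where $o=[1:0]$ in homogeneous coordinates
  $[u_0:u_1]$. By \eqref{eq:splitting}, a section of $f^*\Jet^1(L)$ on
  the subscheme $2o$ has at most one extension to $\P^1$. The
  extension exists if and only if the component in $\O^{\oplus p+2}$
  has zero derivative at $o$. We must therefore show that
  \begin{equation}\label{eq:derivative}
    d \langle a, f^* j^1 g \rangle|_o = 0 \qquad \text{for all } a \in
    H^0(\P^1, f^*\Jet^1(L)^\vee).
  \end{equation}

  Let $Y$ be the complement of the zero section in $L^\vee$. Then $g$
  corresponds to a function $G$ on an open subset of $Y$, homogeneous
  of degree one, and $j^1g$ corresponds to $dG$. The bundle $A :=
  \Jet^1(L)^\vee \otimes L$ is the bundle of $\C^*$-invariant vector
  fields on $Y$. It is an extension of $T_X$ by $\O_X$, so that
  \begin{equation}\label{eq:lift}
    H^0(\P^1, f^*A(-o)) \cong H^0(\P^1, f^*T_X(-o)).
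  \end{equation}
  Compare the appendices of \cite{Keb05} for this description.

  The product $u_1 a$ lies in the left side of \eqref{eq:lift}. By
  Fact~\ref{fact:free}, its image on the right is tangent to a family
  $f_\varepsilon$ with $f_0=f$ and $f_\varepsilon(o)=x$. Fix $\hat x
  \in Y$ over $x$. Each $f_\varepsilon$ has degree one, and hence has
  a unique equivariant lift $\hat f_\varepsilon : \C^2 \setminus \{0\}
  \to Y$ with $\hat f_\varepsilon(1,0) = \hat x$. By \eqref{eq:lift},
  the derivative of $\hat f_\varepsilon$ at $\varepsilon = 0$ is
  $u_1a$. Assumption~\ref{ass} says that
  $$
  \frac{\partial^2}{\partial \zeta^2}\Big|_{\zeta=0} G\bigl(\hat
  f_\varepsilon(1,\zeta)\bigr) = 0 \qquad \text{for all } \varepsilon.
  $$
  Differentiating in $\varepsilon$, we find
  $$
  0 = \frac{\partial^2}{\partial \zeta^2}\Big|_{\zeta=0} \bigl( \zeta
  \cdot \langle a, f^*j^1g \rangle \bigr) = 2\,
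  \frac{\partial}{\partial \zeta}\Big|_{\zeta=0} \langle a, f^*j^1g
  \rangle,
  $$
  which is \eqref{eq:derivative}.

  By \eqref{eq:splitting} and base change, restriction to $2E_x$
  identifies $\pi_* e_x^* \Jet^1(L)$ with a subbundle of
  $\pi_*(e_x^*\Jet^1(L)|_{2E_x})$. The section defined by $j^1g$ lies
  in this subbundle at every point of the smooth variety $H_x$. This
  gives $\sigma$.

  Finally, on each line the image of $\sigma$ in $L$ is the global
  section of $\O(1)$ that has the same $1$-jet at $x$ as $g$. By
  Assumption~\ref{ass}, the $2$-jets agree as well.
\end{proof}

\subsection{The second line}\label{sec:second}

Consider the reduced projective scheme
$$
T := \bigl( U_x \times_X (U \times_H U) \bigr)_{\rm red}.
$$
A point of $T$ consists of a point $u \in U_x$, a morphism $f: \P^1
\to X$ of degree one, and two points $a,b \in \P^1$ with $f(a) =
e_x(u)$. Let $\mu : T \to X$ send this point to $f(b)$.

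Pull the jet $\sigma(u)$ back via $f$ to a $1$-jet of $f^*L$ at $a$,
extend it to a global section of $f^*L$, and evaluate at $b$. These
three operations are given by the vector bundle morphisms
$$
\iota^* \Jet^1(L) \to \Jet^1_{U/H}(\iota^*L) \xleftarrow{\ \cong\ }
\pi^*\pi_*\iota^*L \to \iota^* L
$$
on $U$. They are defined at all lines, including those that are
singular or not free. We obtain a regular section
\begin{equation}\label{eq:s}
  s \in H^0(T, \mu^*L).
\end{equation}
The fiber $\mu^{-1}(y)$ is the compact set $U_x \times_X U_y$. Since
$\mu^*L$ is trivial there, $s$ is constant on each of its connected
components.

\section{Chains whose end points are close}\label{sec:short}

In this section we prove that $s$ satisfies the estimate
\eqref{eq:estimate}.

\subsection{Setup}\label{sec:setup}

Choose local coordinates centered at $x$, and identify $T_X|_x$ with
$\C^n$. The quotients $T_X|_x / P_\ell|_x$ form a globally generated
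vector bundle $Q$ on $H_x$. A vector $v \in \C^n$ defines a section
$\overline v \in H^0(H_x,Q)$. We fix a general $v$, so that
$\overline v$ is transversal to the zero section.

For $t$ in a small disc $\Delta$, the spaces $U_{tv} \to H_{tv}$ form
smooth proper families $\mathcal U \to \mathcal H \to \Delta$, by
Fact~\ref{fact:free}. Let $\mathcal E \subset \mathcal U$ be the
tautological section and $F : \mathcal U \to X$ the evaluation.

Fix a frame of $L$ near $x$. On each fiber of $\mathcal U \to
\mathcal H$, the $1$-jet of the frame at the marked point extends to
a section of $\O(1)$, which we call the \emph{linear frame}. Its
zeros form a section $\mathcal E_\infty$ that is disjoint from
$\mathcal E$. Thus $\mathcal U \setminus \mathcal E_\infty$ is a line
bundle over $\mathcal H$ with zero section $\mathcal E$. We use local
coordinates $(h,t)$ on $\mathcal H$ and a linear fiber coordinate
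$\zeta$. With respect to the linear frame, the global sections of
$\O(1)$ on a fiber are the affine functions of $\zeta$. Near
$\mathcal E$ we have
\begin{equation}\label{eq:expansion}
  F(h,\zeta,t) = tv + \zeta\, w(h,t) + \zeta^2 R(h,\zeta,t),
\end{equation}
with $w$ and $R$ holomorphic. After shrinking $\Delta$, the vector
$w$ is nowhere zero. The formula
$$
\|u\| := |\zeta\, w(h,t)| \qquad \text{for } u = (h,\zeta,t)
$$
defines a Hermitian norm on the line bundle. We extend it
continuously by the value $\infty$ on $\mathcal E_\infty$.

\begin{prop}\label{prop:short}
  There is a constant $C$ such that, for all small $t \neq 0$, every
  connected component of $U_x \times_X U_{tv}$ contains a point
  $(u,u')$ with $\|u\|, \|u'\| \leq C|t|$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:short}}

\subsubsection*{Step 1: choice of a minimal chain}

Recall that $e_x^{-1}(x) = E_x$. If $F(u) = F(u')$ and both $\|u\|$
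and $|t|$ are small, it follows by compactness that $\|u'\|$ is
small. Then \eqref{eq:expansion} gives
\begin{equation}\label{eq:uprime}
  \|u'\| = O(\|u\| + |t|).
\end{equation}
It is therefore enough to bound $\|u\|$.

Suppose that there is no bound. We then find numbers $t_k \to 0$,
connected components $S_k \subset U_x \times_X U_{t_kv}$, and points
$(u_k,u_k') \in S_k$ at which the norm of the first entry attains its
minimum $\rho_k \in (0,\infty]$ on $S_k$, such that
$$
\rho_k / |t_k| \to \infty.
$$
Passing to a subsequence, we may assume that $\rho_k$ converges in
$[0,\infty]$. In each of the next two steps we produce a point of
$S_k$ whose first entry has norm less than $\rho_k$. Further
subsequences will be taken without comment.

\subsubsection*{Step 2: the case $\lim \rho_k > 0$}

Here $u_k$ converges to a point $u \in U_x \setminus E_x$. Since $u$
is the only point of $U_x$ over $e_x(u)$, the sequence $u'_k$ also
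converges to $u$. Choose a product chart $B \times \Delta$ for
$\mathcal U$ near $u$. We apply Lemma~\ref{lem:perturb} to
$$
e_k := F(\cdot,0), \qquad e'_k := F(\cdot, t_k), \qquad \lambda_k :=
t_k, \qquad \eta := \frac{\partial F}{\partial t}(\cdot,0).
$$

We need to identify the normal component $\overline\eta$, which does
not depend on the chart. By Fact~\ref{fact:standard}, the normal
bundle of $e_x$ along $\ell \setminus \{x\}$ is the restriction of
the trivial bundle $T_X|_\ell/P_\ell$. Evaluation at $x$ thus
identifies the normal bundle on $U_x \setminus E_x$ with $\pi^*Q$.
Now deform $\ell$ in a family of lines through the points $tv$. The
derivative is a global section of $T_X|_\ell$ with value $v$ at $x$.
Its image in $T_X|_\ell/P_\ell$ is constant and represents
$\overline\eta$. Hence
$$
\overline \eta = \pi^* \overline v.
$$
This section is transversal to zero, and its zero set is a union of
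fibers of $\pi$.

By Lemma~\ref{lem:perturb}, every point close to $u$ on the
$\pi$-fiber through $u$ is a limit of first entries of points of
$S_k$. Some of these points have norm less than $\|u\| = \lim
\rho_k$, also if $\|u\| = \infty$. This contradicts the minimality of
$\rho_k$.

\subsubsection*{Step 3: the case $\lim \rho_k = 0$}

We rescale the line bundle by $\rho_k^{-1}$. The points
$\rho_k^{-1}u_k$ converge to a point $u \in U_x$ with $\|u\|=1$. By
\eqref{eq:uprime}, the points $\rho_k^{-1}u'_k$ converge to some $u'
\in U_x$ of finite norm. Set
$$
e_k(h,\zeta) := \frac{F(h,\rho_k\zeta,0)}{\rho_k}, \qquad
e'_k(h,\zeta) := \frac{F(h,\rho_k\zeta,t_k)}{\rho_k}, \qquad
\lambda_k := \frac{t_k}{\rho_k}.
$$
Then $\lambda_k \to 0$. By \eqref{eq:expansion}, both $e_k$ and
$e'_k$ converge locally uniformly to $e(h,\zeta) := \zeta\, w(h,0)$,
and
$$
\frac{e'_k - e_k}{\lambda_k} = v + O(\rho_k).
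$$
The map $e$ parameterizes the affine cone over $\CC_x$. As $\tau$ is
an embedding, $e$ is an embedding away from the zero section. We have
$e(u') = e(u) \neq 0$, and so $u'=u$.

By Fact~\ref{fact:standard}, the normal bundle of $e$ is again
$\pi^*Q$. The normal component of the constant map $\eta := v$ is
$\pi^* \overline v$. Lemma~\ref{lem:perturb} now shows that for a
real number $c<1$ close to $1$, there are points $(\tilde u_k, \tilde
u'_k) \in S_k$ with $\rho_k^{-1} \tilde u_k \to c\cdot u$. For large
$k$ this gives $\|\tilde u_k\| < \rho_k$, a contradiction. \qed

\subsection{The value of $s$ on a short chain}

\begin{prop}\label{prop:lines}
  If $X$ is connected by pairs of lines, then the $2$-jet of $g$ at
  $x$ is the jet of a global section of $L$.
\end{prop}
\begin{proof}
  The morphism $\mu : T \to X$ of Section~\ref{sec:second} is
  surjective. We apply Lemma~\ref{lem:trace} to an irreducible
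  component of $T$ that dominates $X$. Since $s$ is locally constant
  on fibers, Proposition~\ref{prop:short} reduces \eqref{eq:estimate}
  to the case of a point $(u,u')$ with $\|u\|, \|u'\| \leq C|t|$.

  Let $z := F(u) = F(u')$ and write $u' = (h,\zeta,t)$, in one of
  finitely many charts. Then $\zeta = O(|t|)$. Express $F^*g$ in the
  linear frame as a holomorphic function $\gamma(h,\zeta,t)$.
  Assumption~\ref{ass} says that $\partial^2_\zeta \gamma(h,0,0) = 0$
  for all $h$. Consequently,
  $$
  \partial^2_\zeta \gamma(h,\zeta,t) = O(|\zeta|+|t|).
  $$
  If we extend the jet $j^1g|_z$ to a global section on the second
  line and evaluate at its marked point, we obtain
  $$
  \gamma(h,\zeta,t) - \zeta\, \partial_\zeta \gamma(h,\zeta,t) =
  \gamma(h,0,t) + O(|t|^3) = g(tv) + O(|t|^3).
  $$

  The value $s(u,u')$ arises in the same way from $\sigma(u)$. By
  Proposition~\ref{prop:sigma}, the jet $\sigma(u) - j^1g|_z$ has
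  value $O(|t|^3)$ and derivative $O(|t|^2)$. Replacing one jet by the
  other therefore changes the result by $O(|t|^3) + |\zeta| \cdot
  O(|t|^2) = O(|t|^3)$.
\end{proof}

\section{Interpolation along conics}\label{sec:conics}

We turn to the case that pairs of lines do not suffice. Among Fano
manifolds with $-K_X = rL$, this is the borderline case $2r = n+1$,
which includes the contact manifolds.

\begin{prop}\label{prop:conics}
  If $X$ is conic-connected but not connected by pairs of lines, then
  the $2$-jet of $g$ at $x$ is the jet of a global section of $L$.
\end{prop}

\subsubsection*{Proof of Proposition~\ref{prop:conics}, Step 1: Setup}

Consider the stack of unmarked stable maps of genus zero and
$L$-degree two. It is a proper Deligne--Mumford stack with projective
coarse space \cite{FP97}. The domain of each map has at most two
components, none of which is contracted. In the universal curve, take
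an irreducible component of the preimage of $x$ whose associated
curves cover $X$. By \cite[Prop.~2.6]{Vis89}, it admits a finite
surjection from a normal projective variety $M$.

We obtain a family of curves $\pi : Z \to M$, a morphism $\mu : Z \to
X$ and a section $o : M \to Z$ with $\mu \circ o \equiv x$. Since $X$
is not connected by pairs of lines, there is a dense open set $M^0
\subset M$ over which the fibers are irreducible and map birationally
onto conics. In particular, $Z$ is irreducible.

Let $d$ be the anticanonical degree of the fibers. General fibers are
free, so $\dim M = d-2$. If $o(m)$ is a node, then the fiber $Z_m$
consists of two lines through $x$. Both are free, so such pairs
depend on $d-4$ parameters. The set $M^1 \subset M$ where $o(m)$ is a
smooth point of $Z_m$ therefore has a complement of codimension at
least two.

\subsubsection*{Proof of Proposition~\ref{prop:conics}, Step 2:
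  construction of a section}

\begin{claim}\label{claim:interp}
  There is a section $s \in H^0(Z, \mu^*L)$ such that, for all $m \in
  M^1$, the restrictions of $s$ and $\mu^*g$ to $Z_m$ have the same
  $2$-jet at $o(m)$.
\end{claim}
\begin{proof}
  Over $M^0$, the section exists and is unique because $\mu^*L$ has
  degree two on the fibers. Since $\pi_*\mu^*L$ is locally free and
  $M$ is normal, it suffices to extend it over $M^1$.

  Locally over $M^1$, the bundle $\mu^*L$ embeds $Z$ as a family of
  plane conics. Choose homogeneous coordinates such that $o = [1:0:0]$
  and the tangent line at $o$ is $\{X_2=0\}$. After changing $X_0$,
  the equation of the family takes the form
  $$
  X_0X_2 = \delta \cdot X_1^2,
  $$
  where $\delta$ is a function on the base. In the coordinate $\zeta =
  X_1/X_0$ and the frame $X_0$, the sections $X_0,X_1,X_2$ are given
  by $1$, $\zeta$ and $\delta\zeta^2$. Write
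  $$
  \mu^*g = g_0 + g_1 \zeta + g_2 \zeta^2 + O(\zeta^3).
  $$
  We have to show that $\delta$ divides $g_2$.

  Over the possibly non-reduced subscheme $\{\delta=0\}$, the equation
  $X_2=0$ defines a family of lines through $x$. This family is pulled
  back from $H_x$. The obstruction to linearity of the $2$-jet of $g$
  is a section of a line bundle on $H_x$. It vanishes at each point by
  Assumption~\ref{ass}, and so is zero because $H_x$ is reduced. Its
  pull-back to $\{\delta = 0\}$ is represented by $g_2$.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:conics}, Step 3:
  limits of conics}

By Lemma~\ref{lem:secant}, a general vector $v$ satisfies $[v] \notin
\Sec(\CC_x)$. In particular, $v$ is not contained in any of the
spaces $P_\ell|_x$. Fix such a vector.

\begin{claim}\label{claim:limit}
  Let $m_k \in M^0$ and $z_k \in Z_{m_k}$ be convergent sequences,
  with limits $m$ and $z$. Assume that $\mu(z_k) = t_kv$, where $0
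  \neq t_k \to 0$. Then $z = o(m)$, this is a smooth point of $Z_m$,
  and $\mu|_{Z_m}$ is immersive there.
\end{claim}
\begin{proof}
  Suppose first that $Z_m$ maps with degree two onto a line $\ell$.
  The curves $\mu(Z_{m_k})$ are integral of degree two. After passing
  to a subsequence, they converge in the Hilbert scheme to a subscheme
  $D \subset X$ with cycle $2\ell$ and $\chi(\O_D) \leq 1$. Since they
  contain $x$ and $t_kv$, the vector $v$ is tangent to $D$ at $x$.

  Let $D' \subset D$ be the curve obtained by discarding embedded
  points. It is a double structure on the smooth curve $\ell$, so the
  ideal of $\ell$ in $D'$ is a line bundle $\mathcal M$ on $\ell$ and
  a quotient of $N_\ell^\vee$. As $\ell$ is standard, $\deg \mathcal M
  \geq -1$. We obtain
  $$
  1 \geq \chi(\O_D) \geq \chi(\O_{D'}) = 2 + \deg \mathcal M \geq 1.
  $$
  It follows that $D = D'$ and that $\mathcal M^\vee \cong \O(1)$ lies
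  in the positive part of $N_\ell$. The tangent space of $D$ at $x$ is
  then contained in $P_\ell|_x$, contrary to the choice of $v$.

  So $Z_m$ maps birationally onto its image. By properties (1), (3),
  (4) and (5) of Definition~\ref{def:good}, the only point of $Z_m$
  over $x$ is $o(m)$, and $\mu|_{Z_m}$ is unramified there. Thus
  $z=o(m)$.

  If this point were a node, we could embed $Z$ locally in $M \times
  \C^2$ and extend $\mu$ to a map that is immersive on the fibers
  $\C^2$. The direction $v$ of $\mu(z_k) - \mu(o(m_k))$ would then lie
  in the plane spanned by the tangents of the two lines. This is again
  excluded.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:conics}, Step 4:
  conclusion}

We apply Lemma~\ref{lem:trace} to $\mu: Z \to X$ and the open set
$\pi^{-1}(M^0)$. By compactness, it suffices to check
\eqref{eq:estimate} along sequences as in Claim~\ref{claim:limit}.
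Let $\zeta$ be a fiber coordinate near $o(m)$ that vanishes on the
section $o$. Immersivity gives $\zeta(z_k) = O(|t_k|)$, and
Claim~\ref{claim:interp} gives $s - \mu^*g = O(|\zeta|^3)$. The
estimate follows. \qed

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:jets}}

Surjectivity is the content of Propositions~\ref{prop:lines} and
\ref{prop:conics}. For injectivity, let $s \in H^0(X,L)$ vanish to
order three at $x$. Then $s$ vanishes on all conics through $x$. If
$\ell$ is a line through $x$, the section $j^1s|_\ell$ has a double
zero at $x$, and is zero by \eqref{eq:splitting}. Thus $s$ vanishes
to order two at all points of $\locus(H_x)$, and therefore vanishes
on each line that meets this set. As $X$ is conic-connected, $s=0$.

Given a section of $L$ on $\locus(H_x)$, extend it locally to a
neighborhood of $x$. The $2$-jet of the extension is linear along
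lines. The global section with this jet agrees with the given one on
every line through $x$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\Lambda := \locus(H_x)$, and let $\phi$ be the rational map
given by $|L|$.

\subsubsection*{{\rm (b)} implies {\rm (a)}}

The lines through $x$ are the rulings of a projective cone, so
properties (1), (3) and (4) hold. The map $\tau : H_x \to \CC_x$ is a
bijection between smooth projective varieties, hence an isomorphism.
Property (2) follows from Fact~\ref{fact:standard}. Property (5)
holds by hypothesis, and the condition on conics is not needed for it
if $X$ is connected by pairs of lines. We may therefore apply
Theorem~\ref{thm:jets}.

Let $g$ be any local section of $L$ near $x$. Since $L|_\Lambda$ is
very ample, there is a section on $\Lambda$ that agrees with
$g|_\Lambda$ modulo $\mathfrak m_x^2$. It has a local extension $g'$
to $X$ with $g' \equiv g$ modulo $\mathfrak m_x^2$. The $2$-jet of
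$g'$ is linear along lines, and so comes from $H^0(X,L)$. Thus global
sections generate $\Jet^1(L)|_x$, and $\phi$ is an immersion at $x$.

\subsubsection*{{\rm (a)} implies {\rm (b)}}

The map $\phi$ embeds an analytic neighborhood of the general point
$x$. A conic through $x$ is mapped onto an irreducible curve of
degree one or two in projective space. Such a curve is smooth, so the
conic is smooth at $x$.

A line $\ell$ through $x$ is not contracted, so the sections of $L$
induce the complete system $|\O(1)|$ on its normalization. Hence
$\ell$ avoids the base locus and is mapped isomorphically onto a
line. Distinct lines through $x$ have distinct images. The bundle
$\Jet^1(L)|_\ell$ is generically generated by sections and therefore
nef. Its trivial quotient $\Jet^1(L|_\ell)$ then splits off, and the
kernel $N_\ell^\vee \otimes L$ is nef. Since $\ell$ is free, it is
standard. It follows that $\tau$ is an embedding and that $\CC_x$ is
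smooth.

The image $\phi(\Lambda)$ is the cone over $\CC_x$, and $\phi \circ
e_x$ maps $U_x \setminus E_x$ isomorphically onto the complement of
its vertex. So $\phi|_\Lambda$ is injective, and is an isomorphism
onto its image away from $x$. It is unramified at $x$ as well. Thus
it is a closed embedding. \qed

\subsection{Proof of Corollary~\ref{cor:quadrics}}

For a line $\ell$ through $x$, the cokernel of $H^0(\ell,L) \to
\Jet^2(L|_\ell)|_x$ is canonically $(\Omega^1_\ell)^{\otimes 2}
\otimes L|_x$. Letting $\ell$ vary, we obtain a linear map
$$
\Hess : \Jet^2(L)|_x \to H^0(\CC_x, \O(2)).
$$
On the subspace $\Sym^2 \Omega^1_X|_x$, it is the restriction of
quadratic forms. By Theorem~\ref{thm:jets}, its kernel is $H^0(X,L)$.
The snake lemma gives \eqref{eq:exact}, and with it (1) and (2). We
prove (3) in two steps.

\subsubsection*{Generic finiteness}

Let $q \in I_2(\CC_x)$, and let $s_q$ be the section with $2$-jet
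$q$. On a line $\ell$ with tangent vector $w$ at $x$, the section
$j^1s_q|_\ell$ vanishes at $x$. By \eqref{eq:splitting}, it lies in
$P_\ell^\perp \otimes L$. Its derivative at $x$ is $2q(w,\cdot)$.
Since quadrics cut out $\CC_x$ as a scheme, these covectors span
$P_\ell^\perp|_x$. Consequently,
\begin{equation}\label{eq:conormal}
  \text{the jets $j^1s_q$ span $(P_\ell^\perp \otimes L)|_z$ for every
    $z \in \ell \setminus \{x\}$.}
\end{equation}

Now let $z \in X$ be general. Each line through $z$ contains other
general points, to which \eqref{eq:conormal} applies. So the image of
$H^0(X,L) \to \Jet^1(L)|_z$ contains $(P_\ell^\perp \otimes L)|_z$
for all $\ell \in H_z$. If these spaces span $(\Omega^1_X \otimes
L)|_z$, then $\phi$ is generically finite. If they do not, all
tangent spaces of $\CC_z$ have a point in common. Then $\CC_z$ is a
smooth cone, that is, a linear space, and generic finiteness follows
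from (2).

\subsubsection*{Birationality}

Global sections now generate $\Jet^1(L)|_x$. Along each line through
$x$, they therefore generate the trivial quotient in
\eqref{eq:splitting}. Together with \eqref{eq:conormal}, this shows
that $\phi$ is an immersion at every point of $\locus(H_x)$.

Let $x \neq x'$ be points in a general fiber of $\phi$. By
properness, they lie on a conic or on a connected union of at most
two lines. In the latter case, there are lines $\ell \ni x$ and
$\ell' \ni x'$ with a common point $z$. Both are mapped
isomorphically onto lines, and so $\phi(z) \neq \phi(x)$. The images
of $\ell$ and $\ell'$ then coincide. As $\phi$ is an immersion at
$z$, we get $\ell = \ell'$, and hence $x=x'$, a contradiction.

If $x$ and $x'$ lie on a conic, then $\phi$ is not injective on it,
so its image is a line. A hyperplane that is tangent to the image of
$X$ at $\phi(x)$ contains this line. All sections $s_q$ thus vanish
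on the conic, and its tangent direction at $x$ lies in $\CC_x$. The
line in $X$ with that direction has the same image as the conic.
This is impossible because $\phi$ is an immersion at $x$. \qed

\subsection{Proof of Corollary~\ref{cor:II}}

Take $L = \O_X(1)$. The proof of Theorem~\ref{thm:main} shows that
the curves through $x$ are in good position. By linear normality, the
sections that vanish to order two at $x$ are the equations of the
hyperplanes tangent at $x$. They form a space of dimension $N-n$, and
their quadratic terms make up the second fundamental form. Now apply
\eqref{eq:exact}. \qed

\subsection{Proof of Corollary~\ref{cor:index}}

The inequalities $n \geq 5$ and $3r>2n$ give $2r \geq n+3$. By Mori's
theorem \cite[Thm.~V.1.6]{Kol96}, $X$ is covered by rational curves
of anticanonical degree at most $n+1$. These are lines.

We have seen in the proof of Theorem~\ref{thm:main} that generic
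finiteness and the cone condition each imply (1)--(4), without any
assumption of connectedness. It remains to show that (1)--(4) force
$X$ to be connected by pairs of lines. We follow \cite{HK05}.

The variety $\CC_x \subset \P^{n-1}$ is smooth of pure dimension $r-2
\geq (n-1)/2$. Two components would meet, so it is irreducible. It is
non-degenerate by Fact~\ref{fact:hwang}. Since $3(r-2) > 2(n-3)$,
Fact~\ref{fact:zak} gives $\Sec(\CC_x) = \P^{n-1}$, and
Lemma~\ref{lem:secant} applies. \qed

\appendix

\section{Intersections of nearby submanifolds}

Two submanifolds that are close to each other meet near the zeros of
the normal field that measures their difference. We use this in the
following form.

\begin{lem}\label{lem:perturb}
  Let $B \subset \C^d$ be a ball and $e : B \to \C^n$ a holomorphic
  embedding. Let $e_k, e'_k : B \to \C^n$ be holomorphic maps and
  $\lambda_k \to 0$ non-zero numbers such that
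  $$
  e_k \to e \qquad \text{and} \qquad \eta_k := \frac{e'_k -
    e_k}{\lambda_k} \to \eta
  $$
  locally uniformly. Assume that the image $\overline\eta$ of $\eta$
  in the normal bundle of $e$ is transversal to the zero section. Set
  $$
  \Sigma_k := \{ (\beta,\beta') \in B \times B \;|\; e_k(\beta) =
  e'_k(\beta') \},
  $$
  and let $(b_k,b'_k) \in \Sigma_k$ converge to a point $(b,b) \in
  B\times B$.

  Then $\overline\eta(b)=0$. After passing to a subsequence, every
  zero of $\overline\eta$ that is sufficiently close to $b$ is a limit
  of points $\beta_k$, where $(\beta_k,\beta'_k)$ lies in the
  connected component of $\Sigma_k$ that contains $(b_k,b'_k)$.
\end{lem}
\begin{proof}
  Near $b$, the maps $e_k$ are uniformly bi-Lipschitz for large $k$.
  Since $e_k(b_k) - e_k(b'_k) = \lambda_k \eta_k(b'_k)$, the vectors
  $\xi_k := (b'_k - b_k)/\lambda_k$ are bounded. We may assume that
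  they converge to a vector $\xi_0$. The maps
  $$
  G_k(\beta,\xi) := \frac{e'_k(\beta + \lambda_k\xi) -
    e_k(\beta)}{\lambda_k}
  $$
  converge uniformly near $(b,\xi_0)$ to
  $$
  G(\beta,\xi) := de|_\beta(\xi) + \eta(\beta).
  $$
  From $G_k(b_k,\xi_k)=0$ we obtain $G(b,\xi_0)=0$, so that
  $\overline\eta(b)=0$. The zero set of $G$ projects isomorphically
  onto that of $\overline\eta$, and transversality says that $G$ is a
  submersion at $(b,\xi_0)$.

  By the implicit function theorem, there is a fixed product
  neighborhood of $(b,\xi_0)$ in which the zero sets of the $G_k$ are,
  for large $k$, graphs over a ball that converge to the zero set of
  $G$. These graphs are connected and contain $(b_k,\xi_k)$. The map
  $(\beta,\xi) \mapsto (\beta, \beta+\lambda_k\xi)$ sends them into
  $\Sigma_k$, which proves the lemma.
\end{proof}

\end{document}
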